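\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\BMO}{\ensuremath{\mathrm{BMO}}}
\newcommand{\AK}{\ensuremath{\mathrm{AK}}}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Partial retractions and BMO-regularity]{On partial retractions, BMO-regularity\\ and general interpolation\\ of Hardy-type spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(X,Y)$ be a couple of Banach lattices of measurable functions on $\T\times\Omega$, where $\Omega$ is any $\sigma$-finite measure space, and let $X_A$, $Y_A$ be their Hardy-type subspaces. For a wide class of lattices, taken with arbitrary weights, we show that $K$-closedness and $\BMO$-regularity are equivalent to each other and to the validity of
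$$
\mathcal F(X_A,Y_A)=[\mathcal F(X,Y)]_A
$$
for \emph{every} interpolation functor $\mathcal F$. The class contains each $X$ such that the maximal operator is bounded on $X$ or on $X'$. For general couples, $\BMO$-regularity implies neither this formula nor the existence of partial retractions, which answers a question of D.~V.~Rutsky. We find exactly which couples of spaces $L_p(\ell^q)$ satisfy the formula. We also give a real-variable criterion for partial retractions when some power maximal operator is bounded on both lattices.
\end{abstract}

\maketitle

\section{Description of the main results}\label{s:main}

The subject of Rutsky's paper \cite{R14} is the relation between $\BMO$-regularity and $K$-closedness, the property that governs real interpolation of Hardy-type spaces. Here we study the linear form of this relation, which governs all interpolation methods at once. The statements come first, and earlier work is discussed in Section~\ref{s:hist}.

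Let $(\Omega,\mu)$ be a $\sigma$-finite measure space. Averages, maximal functions and outer functions on $\T\times\Omega$ are always formed in the first variable, that is, on each fibre $\T\times\{\omega\}$. A function is \emph{analytic} if it belongs to the Smirnov class on almost every fibre. A \emph{weight} is a positive function whose logarithm is integrable on almost every fibre. We write $\phi\in\BMO$ if the $\BMO$ norm of $\phi(\cdot,\omega)$ is essentially bounded in $\omega$.

By a \emph{lattice} we mean a Banach lattice $X$ of measurable functions on $\T\times\Omega$ with full support, the Fatou property and property $(*)$. The last means that each nonzero $f\in X$ is majorized by a weight of norm at most $C\|f\|_X$. The analytic functions in $X$ form a closed subspace $X_A$; see \cite[\S1]{K02}. The order dual is denoted by $X'$, and $X(w)$ is the lattice with the norm $\|f/w\|_X$. We are interested in the formula
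\begin{equation}\label{gif}
\mathcal F(X_A,Y_A)=[\mathcal F(X,Y)]_A,
\end{equation}
where $\mathcal F$ is an interpolation functor on Banach couples.

\begin{definition}
A couple $(X,Y)$ is $\AK$-stable if every analytic function $f+g$ with $f\in X$, $g\in Y$ can be written as $F+G$ with analytic $F$, $G$ such that $\|F\|_X\le C\|f\|_X$ and $\|G\|_Y\le C\|g\|_Y$.

It is linearly $\AK$-stable if for every $f\in(X+Y)_A$ there is a linear operator $T:(X,Y)\to(X_A,Y_A)$ of norm at most $C$ such that $Tf=f$.
\end{definition}

The first property is equivalent to the $K$-closedness of $(X_A,Y_A)$ in $(X,Y)$; see \cite[Lemma~3]{K03}. The second says that $(X_A,Y_A)$ is a \emph{partial retract} of $(X,Y)$. The first gives \eqref{gif} for the real method, and the second gives it for every $\mathcal F$.

\begin{definition}
A couple $(X,Y)$ is $\BMO$-regular if any nonzero $f\in X$, $g\in Y$ have majorants $x\ge|f|$, $y\ge|g|$ with $\|x\|_X\le C\|f\|_X$, $\|y\|_Y\le C\|g\|_Y$ and $\|\log(x/y)\|_{\BMO}\le C$. A lattice $X$ is $\BMO$-regular if any nonzero $f\in X$ has such a majorant $x$ with $\|\log x\|_{\BMO}\le C$.
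\end{definition}

The main theorem of \cite{R14} asserts that $\AK$-stability and $\BMO$-regularity are equivalent if $\Omega$ is discrete. Its author later found that this is false in such generality, and that $\AK$-stability corresponds to a weaker kind of regularity \cite{R20}. The last section of \cite{R14} asks whether $\BMO$-regularity implies linear $\AK$-stability, as it does for weighted Lebesgue spaces.

We first describe a large class of couples for which the equivalence is true for all $\Omega$ and extends to the linear property. Let $M$ be the Hardy--Littlewood maximal operator over arcs, and put $M_\delta f=(M|f|^\delta)^{1/\delta}$. Let $\mathcal Q$ be the set of measurable kernels $Q(t,s,\omega)\ge0$ such that, on almost every fibre, the corresponding integral operator and its transpose satisfy
$$
Qg\le Mg,\qquad Q^*g\le Mg\qquad\text{for all } g\ge0 .
$$

\begin{definition}
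A lattice is called averaging if the operators from $\mathcal Q$ are uniformly bounded on it.
\end{definition}

A lattice $X$ is averaging if $M$ is bounded on $X$ \emph{or} on $X'$. In particular, $L_1$ and $L_\infty$ are averaging. The property passes to order duals, sums, intersections and interpolation spaces, so rearrangement invariant lattices have it. It also holds for the mixed norm $\bigl\|\,\|f(\cdot,\omega)\|_Z\bigr\|_E$, where $Z$ is an averaging lattice on $\T$ and $E$ is any Banach lattice on $\Omega$ with the Fatou property.

\begin{theorem}\label{t:main}
Let $X$ and $Y$ be averaging lattices, let $u$ and $v$ be weights, and let $0<\theta<1$. The following conditions on the couple $(X(u),Y(v))$ are equivalent.
\begin{enumerate}
\item[(i)] It is $\AK$-stable.
\item[(ii)] It is $\BMO$-regular.
\item[(iii)] It is linearly $\AK$-stable.
\item[(iv)] It satisfies \eqref{gif} for every interpolation functor.
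\item[(v)] $[(X(u),Y(v))_{\theta,1}]_A\subset(X(u)_A,Y(v)_A)_{\theta,\infty}$.
\item[(vi)] $\log(u/v)\in\BMO$.
\end{enumerate}
If $(X,Y)$ is only assumed to be a $\BMO$-regular couple, then {\rm(i)}, {\rm(ii)}, {\rm(v)} and {\rm(vi)} are still equivalent.
\end{theorem}

The partial retraction in (iii) does not depend on $X$ and $Y$. It comes from the following pointwise result.

\begin{theorem}\label{t:univ}
Let $w_1,\dots,w_n$ be weights with $\log(w_i/w_1)\in\BMO$. Let $\mathcal L$ consist of the functions $g$ such that $g/\max_iw_i$ is integrable on almost every fibre. For each analytic $f\in\mathcal L$ there are a measurable kernel $T$ and some $Q\in\mathcal Q$ with
$$
|T(t,s,\omega)|\le C\,Q(t,s,\omega)\min_i\frac{w_i(t,\omega)}{w_i(s,\omega)},
$$
such that $Tf=f$ and $Tg$ is analytic for all $g\in\mathcal L$. Here $C$ depends only on $n$ and on the $\BMO$ norms.
\end{theorem}

Both theorems are proved in Section~\ref{s:pos}. It is natural to hope that (ii) implies (iii) for all couples. This is false, even for superreflexive lattices on the circle.

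\begin{theorem}\label{t:counter}
Let $1\le q\le\infty$ and $0<\varepsilon<1$. There is a $2$-convex and $(2+\varepsilon)$-concave lattice $X$ on $\T$ such that $M_\delta$ is bounded on $X$ for every $0<\delta<1$, the couple $(X,L_q)$ is $\BMO$-regular, and
$$
\mathcal F(X_A,H_q)\ne[\mathcal F(X,L_q)]_A
$$
for some interpolation functor $\mathcal F$. In particular, $(X_A,H_q)$ is not a partial retract of $(X,L_q)$.
\end{theorem}

The proof is in Section~\ref{s:counter}. By Theorem~\ref{t:main}, the value $\delta=1$ cannot be included.

The same failure occurs among the classical spaces $L_p(\ell^q)$ on $\T\times\mathbb N$, although all of them are $\BMO$-regular (by \cite{FS} for $p<\infty$, and by the duality theorem of \cite{K02} for $p=\infty$). Call a pair $(p,q)$ \emph{exceptional} if $p\in\{1,\infty\}$ and $q\ne p$.

\begin{theorem}\label{t:mixed}
Let $Z_i=L_{p_i}(\ell^{q_i})$ with $1\le p_i,q_i\le\infty$, $i=0,1$.
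\begin{enumerate}
\item[(a)] The couple $(Z_0(u),Z_1(v))$ is linearly $\AK$-stable for all weights with $\log(u/v)\in\BMO$ if and only if neither pair $(p_i,q_i)$ is exceptional.
\item[(b)] The couple $(Z_0,Z_1)$ is linearly $\AK$-stable if and only if neither pair is exceptional or $q_0=q_1$.
\end{enumerate}
In both statements, linear $\AK$-stability may be replaced by the validity of \eqref{gif} for all functors.
\end{theorem}

This is proved in Section~\ref{s:mixed}. For example, \eqref{gif} fails for some functor on Pisier's $K$-closed couple $(H_1(\ell^1),H_1(\ell^\infty))$.

Our last result identifies what is missing in Theorem~\ref{t:counter}. Let $\mathcal D$ be the set of dyadic arcs, including $\T$. The upper quartile of $|f|$ on $I\in\mathcal D$ is
$$
\sigma_I(f)(\omega)=\min\bigl\{\lambda\ge0:\ |\{t\in I:|f(t,\omega)|>\lambda\}|\le|I|/4\bigr\}.
$$
For a family $a=(a_I)_{I\in\mathcal D}$ of measurable functions on $\Omega$, put $a^*=\sup_I|a_I|\chi_{3I}$. Let $\widehat X$ be the Banach space of such families with the norm $\|a^*\|_X$.

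\begin{theorem}\label{t:crit}
For arbitrary lattices $X$ and $Y$ the following are equivalent.
\begin{enumerate}
\item[(a)] $(X,Y)$ is linearly $\AK$-stable, and $M_\delta$ is bounded on $X$ and on $Y$ for some $\delta>0$.
\item[(b)] There is $C_0$ such that for each $f\in X+Y$ some linear operator $S:(X,Y)\to(\widehat X,\widehat Y)$ of norm at most $C_0$ satisfies $Sf=\sigma(f)$.
\end{enumerate}
\end{theorem}

Condition (b) makes no reference to analytic functions. The proof occupies Section~\ref{s:crit}.

\section{Historical remarks}\label{s:hist}

Formula \eqref{gif} for $(H_1,H_\infty)$ and all functors is due to Jones \cite{J}. Xu \cite{Xu} constructed partial retractions for this couple and for rearrangement invariant spaces. Pisier \cite{P} brought $K$-closedness to the fore and proved it for vector-valued couples. The condition $\log(u/v)\in\BMO$ was found by Cwikel, McCarthy and Wolff \cite{CMW}, whose argument already used the corona theorem. Kislyakov and Xu \cite{KX94,KX00} extended this result and obtained partial retractions for couples, and for finite families, of weighted Hardy spaces; see also \cite{K99}. Their theorem is essentially the case of Theorem~\ref{t:main} in which $X$ and $Y$ are Lebesgue spaces, and it is the closest predecessor of Theorems~\ref{t:main} and~\ref{t:univ}.

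For general lattices, the earlier results concern particular methods. Kalton \cite{Ka95} showed that $\BMO$-regularity characterizes stability of the complex method for superreflexive lattices. Kislyakov \cite[Theorem~3.3]{K99} proved that it always implies $\AK$-stability. The converse stated in \cite{R14} depended on an incorrect reiteration formula. In \cite{R20}, Rutsky gave counterexamples and proved that, for discrete $\Omega$, $\AK$-stability is equivalent to \emph{weak-type} $\BMO$-regularity. He also asked there whether an inclusion as weak as (v) forces that regularity. In \cite{R21} he obtained the necessity of (vi) for weighted perturbations of weak-type $\BMO$-regular couples, under an additional convexity assumption. None of the theorems of \cite{R14,R20,R21} is used below.

Several of our tools are borrowed. Weights are handled by an analytic partition of unity, a device that goes back to Bourgain \cite{B} and is used for this purpose in \cite{K99,KX00}. The stopping arcs of Section~\ref{s:prep} are the usual Calder\'on--Zygmund ones. Forcing an operator to be almost diagonal by separating scales is familiar from the theory of Calder\'on couples; see, e.g., \cite{Ka93}. The iteration of quartiles in Section~\ref{s:crit} is an argument of John--Str\"omberg type \cite{S}.

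\section{Preparations}\label{s:prep}

Lengths and distances on $\T$ are normalized so that $|\T|=1$. For an arc $I$, let $\av gI$ be the average of $g$ over $I$, and let $RI$ be the concentric arc of length $\min(R|I|,1)$. We write $P_zg$ for the Poisson integral and put $G_zg=\exp P_z\log|g|$. The functional $G_z$ is multiplicative, and it is superadditive on nonnegative functions. An analytic $F$ satisfies $|F(z)|\le G_zF$, with equality if $F$ is outer.

The quantity $\sup_zP_z|\phi-P_z\phi|$ is equivalent to the $\BMO$ norm \cite[Chapter~VI]{G}. By \cite{CR}, $\log Mg$ has uniformly bounded $\BMO$ norm for nonzero $g\in L_1(\T)$. So a lattice on which some $M_\delta$ is bounded is $\BMO$-regular: add to $|f|$ a strictly positive function of small norm and apply $M_\delta$.

For an arc $I$ with centre $\zeta_I$ put
$$
z_I=(1-|I|)\zeta_I,\qquad k_I(z)=\frac{1-|z_I|^2}{1-\bar z_Iz}.
$$
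Then $k_I$ is outer, $|k_I|\le2$, $k_I(z_I)=1$, and $|k_I(t)|\asymp|I|/(|I|+\dist(t,I))$ on $\T$. For $g\ge0$ we have the standard estimates
\begin{equation}\label{e:std}
\av gI\,|k_I|\le CMg,\qquad
\frac1{|I|}\int_\T g|k_I|^2\le2P_{z_I}g\le C\inf_{3I}Mg .
\end{equation}
With Jensen's inequality they give, for analytic $F$,
\begin{equation}\label{e:eval}
|F(z_I)|\le C_\delta\inf_{3I}M_\delta F .
\end{equation}

We use the following corona theorem of Uchiyama \cite{U}. In this form it is also the case $E=c_0$ of \cite[Theorem~3]{R17}.

\begin{theorem}\label{t:corona}
Let $F_j$ be analytic functions on $\D$ such that $\lim_jF_j(z)=0$ and $0<c\le\sup_j|F_j(z)|\le1$ for all $z\in\D$. Then there are analytic functions $h_j$ with $\sum_jF_jh_j=1$ and $\sum_j|h_j|\le C(c)$ on $\D$.
\end{theorem}

Both relations persist almost everywhere on $\T$. Indeed, the bound passes to the boundary through finite sums, and then the boundary series converges boundedly and has Poisson integral $1$. If the $F_j$ depend measurably on $\omega$, the $h_j$ can be chosen to do so as well. This follows from the Jankov--von Neumann selection theorem \cite[Theorem~18.1]{Ke}, because the pairs of data and solutions form a Borel set in the Polish space of pairs of sequences of analytic functions.

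Now let $N\ge2$ be an integer, and suppose that $\varphi=|f|^{1/N}$ is integrable on almost every fibre. Put
$$
m_I=\av\varphi I^{\,N},\qquad I\in\mathcal D,
$$
and let $U$ be the outer function with $|U|=M_{1/N}f$. If $f$ is analytic, then $f/U$ is analytic and $|f/U|\le1$. Fibres on which $f$ vanishes identically will be ignored: all functions and operators that we construct are set to zero there.

Define $\mathcal S=\mathcal S(\omega)\subset\mathcal D$ recursively. It contains $\T$, and with each arc $I$ it contains the maximal dyadic arcs $J\subset I$ such that $\av\varphi J>2\av\varphi I$. These arcs have total length at most $|I|/2$.

\begin{proposition}\label{p:dec}
There are analytic functions $h_I$, $I\in\mathcal D$, vanishing on the fibres where $I\notin\mathcal S$, such that
$$
U=\sum_Im_Ik_I^Nh_I,\qquad\sum_I|h_I|\le C_N .
$$
\end{proposition}

To prove this, we check that $F_I=m_Ik_I^N/U$ for $I\in\mathcal S$, and $F_I=0$ otherwise, are corona data up to a constant factor. They are uniformly bounded by \eqref{e:std}. For fixed $z$ and $\omega$, the number $|F_I(z)|$ is at most a constant times $(\int_I\varphi)^N$, which tends to $0$ with $|I|$.

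For the lower bound, write $z=z_J$ for an arc $J$, and let $\Lambda$ be the supremum of $\av\varphi{J'}$ over the arcs $J'\supset J$. On any such $J'$ we have $M(\varphi\chi_{\T\setminus3J'})\le C\Lambda$. Applying Kolmogorov's inequality to $\varphi\chi_{3J'}$, we obtain $\av{(M\varphi)^{1/2}}{J'}\le C\Lambda^{1/2}$. The functional $P_z$ is dominated by a constant times a convex combination of the averages over the arcs $2^nJ$. Hence
$$
|U(z)|\le\bigl(P_z(M\varphi)^{1/2}\bigr)^{2N}\le C_N\Lambda^N .
$$
Choose $J'\supset J$ with $\av\varphi{J'}\ge\Lambda/2$. It is covered by at most two dyadic arcs that meet it and have length in $[|J'|,2|J'|)$. One of them, say $I'$, satisfies $\av\varphi{I'}\ge\Lambda/8$. The smallest $I\in\mathcal S$ containing $I'$ then satisfies $\av\varphi I\ge\Lambda/16$. Since $I$ meets $J'$ and $|I|\ge|J'|$, we have $|k_I(z)|\ge c$. Thus $|F_I(z)|\ge c_N$, and Theorem~\ref{t:corona} yields the proposition.

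Finally, we recall how counterexamples to \eqref{gif} are produced.

\begin{lemma}\label{l:orbit}
If some $f\in(X+Y)_A$ is fixed by no bounded operator $(X,Y)\to(X_A,Y_A)$, then \eqref{gif} fails for some functor.
\end{lemma}

Take the Aronszajn--Gagliardo orbit of $f$. That is, let $\mathcal F(B_0,B_1)$ consist of the elements $Tf$ with bounded $T:(X,Y)\to(B_0,B_1)$, equipped with the quotient norm. Then $f$ belongs to the right-hand side of \eqref{gif} and not to the left-hand side.

\section{Proof of Theorems \ref{t:main} and \ref{t:univ}}\label{s:pos}

We begin with Theorem~\ref{t:univ} without weights. Let $f$ be integrable on almost every fibre, and apply Proposition~\ref{p:dec} with $N=2$. For $I\in\mathcal S$, let $\nu_I(s)$ count the arcs of $\mathcal S$ that contain $s$ and are properly contained in $I$. Then $|\{s\in I:\nu_I(s)\ge j\}|\le2^{-j}|I|$. Therefore the functions $\psi_I=(2/3)^{\nu_I}\chi_I$ satisfy
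$$
\sum_{I\in\mathcal S}\psi_I\le3\quad\text{a.e.},\qquad
\av{\psi_I^{-1}}I\le\sum_{j\ge0}(3/4)^j=4 .
$$
By the Cauchy--Schwarz inequality,
\begin{equation}\label{e:cs}
m_I=\av{|f|^{1/2}}I^2\le4\av{|f|\psi_I}I .
\end{equation}
Consider the kernel
$$
Q_0(t,s)=\sum_{I\in\mathcal S}|h_I(t)|\,|k_I(t)|^2\,\frac{\psi_I(s)}{|I|}.
$$
For $g\ge0$, the two estimates in \eqref{e:std} give
$$
Q_0g\le C\sum_I|h_I|\,Mg\le CMg,\qquad
Q_0^*g\le C\sum_I\psi_I\,Mg\le CMg .
$$
So $Q_0\in C\mathcal Q$ with an absolute constant $C$. Also, by \eqref{e:cs},
\begin{equation}\label{e:dom}
M_{1/2}f=|U|\le4Q_0|f| .
\end{equation}
If $f$ is analytic, define
$$
Tg=\frac fU\sum_{I\in\mathcal S}
\frac{\av{g\,\overline{\sign f}\,\psi_I}I}{\av{|f|\psi_I}I}\,m_Ik_I^2h_I .
$$
Then $Tf=f$, and the kernel of $T$ is dominated by $4Q_0$. Since $Q_0^*1\le C$, the series converges absolutely in $L_1(\T)$ on each fibre where $g$ is integrable. Its terms are analytic, and hence so is $Tg$.

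In the weighted case we may assume that $w_1=1$, after dividing by the outer function with modulus $w_1$. For $j\in\mathbb Z^n$ put
$$
\alpha_j=\exp\Bigl(-\sum_{i=1}^n|\log w_i-j_i|\Bigr).
$$
Then $\alpha_j\le1$, $\sum_j\alpha_j\le3^n$, $\alpha_jw_i\le e^{j_i}$, and
\begin{equation}\label{e:alpha}
\alpha_j(t)\alpha_j(s)\le w_i(t)/w_i(s)\qquad\text{for all } i .
\end{equation}
Let $\Phi_j$ be outer with $|\Phi_j|=\alpha_j^2$. For fixed $z$ and $\omega$ we have $\Phi_j(z)\to0$ as $|j|\to\infty$. If each $j_i$ is an integer nearest to $P_z\log w_i$, then $|\Phi_j(z)|\ge c$ by the $\BMO$ assumption. Theorem~\ref{t:corona} provides uniformly bounded analytic functions $\Psi_j$ with $\sum_j\Psi_j\Phi_j^2=1$.

Let $T_j$ be the operator constructed above for the function $\Phi_jf$, with kernel dominated by $CQ_j$, $Q_j\in\mathcal Q$. Put
$$
Tg=\sum_j\Psi_j\Phi_j\,T_j(\Phi_jg),\qquad
Q(t,s)=3^{-n}\sum_j\alpha_j(t)Q_j(t,s)\alpha_j(s).
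$$
Then $Q\in\mathcal Q$ and $Tf=f$, and \eqref{e:alpha} gives the required bound for the kernel of $T$. On a fibre where $g/w_i$ is integrable, the series for $Tg$ converges absolutely in $L_1(w_i)$, so its sum is analytic. Every $g\in\mathcal L$ is a sum of $n$ such functions. This proves Theorem~\ref{t:univ}.

The necessity part of Theorem~\ref{t:main} is contained in the next statement.

\begin{proposition}\label{p:nec}
Let $(X,Y)$ be a $\BMO$-regular couple, and let $w$ be a weight. If $[(X,Y(w))_{\theta,1}]_A\subset(X_A,Y(w)_A)_{\theta,\infty}$, then $\phi=\log w\in\BMO$.
\end{proposition}

The inclusion is bounded by the closed graph theorem, and its norm does not change when $w$ is multiplied by a positive constant. Fix $z\in\D$, and suppose that $P_z|\phi-P_z\phi|>D+1$ for a set of $\omega$ of positive measure. It suffices to bound $D$ independently of $z$, because $z$ can then be run over a countable dense set. After multiplying $w$ by a constant, we obtain a set $B\subset\Omega$ of positive measure on which
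$$
|P_z\phi|\le1,\qquad d:=P_z|\phi|>D,\qquad P_z\phi^\pm\ge(d-1)/2 .
$$

For functions $a$ on $B$ put
$$
\|a\|_E=\inf\{\|x\|_X:\ G_zx\ge|a|\text{ on }B\},
$$
and define $\|a\|_F$ in the same way from $Y$. These are lattice norms. The triangle inequality follows from the superadditivity of $G_z$. If $\|a\|_E=0$, then summing competitors of norm at most $2^{-n}$ gives $x\in X$ with $G_zx=\infty$ wherever $a\ne0$, so $a=0$ by $(*)$. Property $(*)$ also shows that $E\cap F\ne\{0\}$.

By $(*)$, the majorants $x$, $y$ in the definition of $\BMO$-regularity may be taken to be weights. The bound on $\log(x/y)$ then gives
\begin{equation}\label{e:minmax}
G_z(x\wedge y)\ge c\,(G_zx\wedge G_zy),\qquad
G_z(x\vee y)\le C\,(G_zx+G_zy).
\end{equation}

Let $0\ne a\in E\cap F$, $\xi=\|a\|_E$ and $\eta=\|a\|_F$. The first inequality in \eqref{e:minmax} yields a weight $b$ with $\|b\|_X\le C\xi$, $\|b\|_Y\le C\eta$ and $G_zb\ge|a|$ on $B$. Put $\kappa=\frac14\min(\theta,1-\theta)$, and let $H$ be outer with $|H|=bw^\theta e^{-\kappa|\phi|}$. The restriction of $H$ to $\{j\le\phi<j+1\}$ has norm at most $C\xi e^{\theta j-\kappa|j|}$ in $X$, and at most $C\eta e^{(\theta-1)j-\kappa|j|}$ in $Y(w)$. Summing over $j\in\mathbb Z$, we get $\|H\|_{(X,Y(w))_{\theta,1}}\le C\xi^{1-\theta}\eta^\theta$.

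The assumed inclusion, applied at the parameter $\xi/\eta$, gives an analytic decomposition
$$
H=H_0+H_1,\qquad\|H_0\|_X\le C\xi,\quad\|H_1/w\|_Y\le C\eta .
$$
Take majorants $x\ge|H_0|+b$ and $y\ge|H_1|/w+b$ satisfying \eqref{e:minmax}, with $\|x\|_X\le C\xi$ and $\|y\|_Y\le C\eta$. Put $\beta=x\vee y$. Using also $H_0=H-H_1$ and $H_1=H-H_0$, we find
\begin{align*}
|H_0|&\le\beta\min(1,w^\theta+w)\le2\beta w^\theta e^{-\theta\phi^+},\\
|H_1|&\le\beta\min(w,w^\theta+1)\le2\beta w^\theta e^{-(1-\theta)\phi^-}.
\end{align*}
Insert these bounds into $G_zH=|H(z)|\le G_zH_0+G_zH_1$ and cancel $(G_zw)^\theta$. On $B$ this gives $|a|e^{-\kappa d}\le Ce^{-2\kappa d}G_z\beta$, and hence
$$
|a|\le Ce^{-\kappa D}(G_zx+G_zy).
$$
In terms of the $K$- and $J$-functionals of $(E,F)$, we have shown that
\begin{equation}\label{e:KJ}
K(t,a)\le\varepsilon J(t,a)\quad\text{for all }a\in E\cap F,\ t>0,\quad\text{where }\varepsilon=Ce^{-\kappa D}.
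\end{equation}

This is impossible for small $\varepsilon$. Take $a\in E\cap F$ with $\sup_tt^{-1/2}K(t,a)=1$. By the fundamental lemma \cite[Lemma~3.3.2]{BL}, $a=\sum_{\nu\in\mathbb Z}a_\nu$ in $E+F$ with $J(2^\nu,a_\nu)\le4\cdot2^{\nu/2}$. Put $\rho_\nu=\max(t2^{-\nu},2^\nu/t)$. The trivial estimate of $K$ by $J$, together with \eqref{e:KJ}, gives
$$
t^{-1/2}K(t,a_\nu)\le4\min\bigl(\rho_\nu^{-1/2},\varepsilon\rho_\nu^{1/2}\bigr)\le4\varepsilon^{1/4}\rho_\nu^{-1/4}.
$$
Summation over $\nu$ yields $1\le C\varepsilon^{1/4}$. Thus $D$ is bounded, and Proposition~\ref{p:nec} follows.

We can now prove Theorem~\ref{t:main}. Suppose first that $(X,Y)$ is $\BMO$-regular. Then (vi)$\Rightarrow$(ii) is immediate, (ii)$\Rightarrow$(i) is \cite[Theorem~3.3]{K99}, and (i)$\Rightarrow$(v) is clear. Division by the outer function with modulus $u$ reduces (v)$\Rightarrow$(vi) to Proposition~\ref{p:nec}.

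Now let $X$ and $Y$ be averaging. The constant kernel $1$ belongs to $\mathcal Q$, so their elements are integrable on almost every fibre. By \eqref{e:dom}, $M_{1/2}$ is bounded on both lattices. Hence $(X,Y)$ is $\BMO$-regular, and the preceding paragraph applies. Theorem~\ref{t:univ} with the weights $u$, $v$ gives (vi)$\Rightarrow$(iii). The implications (iii)$\Rightarrow$(iv)$\Rightarrow$(v) are clear, and the proof is finished.

\section{Proof of Theorem \ref{t:counter}}\label{s:counter}

We build one norm out of many weighted norms, each of which dominates on functions spread over a suitable number of scales. A partial retraction would have to respect all these weights simultaneously.

Parametrize $\T$ by $e^{i\pi x}$, $|x|\le1$. Put $\tau(x)=\log(1/|x|)$ and $d(s)=\dist(s,\mathbb Z)$, and let $R_m=\{m\le\tau<m+1\}$ for $m\ge0$. Fix $\alpha\in(1/2,1)$ with $\alpha\ne1/q$. For $2\le p\le3$ and $a\in\mathbb R/\mathbb Z$ let
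$$
\|g\|_{p,a}^p=\int_{-1}^1|g|^p\rho_{p,a}\,dx,\qquad
\rho_{p,a}=|x|^{\alpha p-1}d(\tau-a)^{p-1}.
$$

For $1/2\le\delta<1$, the operator $M_\delta$ is bounded in these norms uniformly in $p$ and $a$. To see this we check the Muckenhoupt condition $A_r$ with $r=p/\delta$. Both $\rho_{p,a}$ and $\rho_{p,a}^{-1/(r-1)}$ have the form $|x|^sd(\tau-a)^{s'}$ with $s,s'\in[-\delta,2]$. The substitution $x=\pm e^{-\tau}$ shows that the average of such a function over $(-y,y)$ is at most $C_\delta y^s$. This settles the arcs whose length is at least one tenth of their distance from $x=0$. On any other arc $I$, the function $|x|$ is comparable to a constant, and averages of nonnegative functions of $\tau$ are comparable to their averages over the interval $\tau(I)$. There we use the fact that the periodic power weight $d^{p-1}$ is in $A_r(\mathbb R)$, with constant depending only on $\delta$.

Take a strictly decreasing sequence $p_i\in(2,2+\varepsilon)$ and a dense sequence $a_i\in\mathbb R/\mathbb Z$. Choose $c_i>0$ and positive integers $N_i$ such that
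\begin{equation}\label{e:sep}
c_jN_i^{1/p_j}\le2^{-i-j}c_iN_i^{1/p_i}\qquad(j\ne i).
\end{equation}
This is done by induction. At step $i$ we first take $c_i$ small enough for the inequalities involving $N_1,\dots,N_{i-1}$. Then we take $N_i$ large enough for those with $j<i$, which is possible because $1/p_j<1/p_i$. In particular, $\sum c_i^2<\infty$. Define
$$
\|g\|_X=\Bigl(\sum_ic_i^2\|g\|_{p_i,a_i}^2\Bigr)^{1/2}.
$$
This norm is $2$-convex, $(2+\varepsilon)$-concave and order continuous, and it has the Fatou property. We have $\|\chi_{R_m}\|_X\le Ce^{-\alpha m}$. Each $M_\delta$ with $\delta<1$ is bounded on $X$ and on $L_q$. So $X$ has property $(*)$, and $(X,L_q)$ is $\BMO$-regular.

Fix $\beta$ strictly between $\alpha$ and $1/q$, and let $f(z)=(1-z)^{-\beta}$. Since $|f|\asymp e^{\beta m}$ on $R_m$, the series $f=\sum_mf\chi_{R_m}$ converges absolutely in one of the spaces $X$, $L_q$. By Lemma~\ref{l:orbit}, it is enough to rule out a bounded operator $T:(X,L_q)\to(X_A,H_q)$ with $Tf=f$. Suppose that there is one. From now on constants may depend on $T$.

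Let $z_n=1-e^{-n}$. By \eqref{e:eval}, $|F(z_n)|\le C\inf_{R_n}M_{1/2}F$ for analytic $F$. As $\int_{R_n}\rho_{p,a}\asymp e^{-\alpha np}$, it follows that
\begin{equation}\label{e:carl}
\Bigl(\sum_n|e^{-\alpha n}F(z_n)|^p\Bigr)^{1/p}\le C\|F\|_{p,a}
\end{equation}
uniformly in $p$ and $a$. Also $|F(z_n)|\le Ce^{n/q}\|F\|_{L_q}$.

By order continuity, the functional $\ell_n(g)=(Tg)(z_n)$ is given on $X$ by a density $\psi_n$. Testing it on unimodular functions on $R_m$, we get
$$
\mu_{nm}:=\int_{R_m}|\psi_n|\le C\min\bigl(e^{\alpha(n-m)},e^{(n-m)/q}\bigr).
$$
On the other hand, $Tf=f$ implies
$$
1=e^{-\beta n}\sum_m\ell_n(f\chi_{R_m})\le C\sum_me^{-\beta(n-m)}\mu_{nm}.
$$
By the choice of $\beta$, the terms of the last sum decay exponentially in $|n-m|$, uniformly in $n$. Thus there are $L$ and $\gamma>0$ such that for each $n$ some $m(n)$ satisfies
$$
|m(n)-n|\le L,\qquad2\gamma\le\mu_{n,m(n)}\le C .
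$$

Let $0<\eta<1$. There is a positive $1$-periodic Lipschitz function $h$ with
$$
\int_0^1h=1,\qquad\int_0^1h^pd^{p-1}\le\eta^p\quad(2\le p\le3).
$$
Indeed, take $h=\Lambda^{-1}(d+s)^{-1}$ with $\Lambda=\int_0^1(d+s)^{-1}$ and a small constant $s>0$. The second integral is at most $\Lambda^{1-p}\le\Lambda^{-p/2}$, and $\Lambda\to\infty$ as $s\to0$.

The functions
$$
a\mapsto\int_{R_{m(n)}}h(\tau-a)|\psi_n|
$$
on $\mathbb R/\mathbb Z$ are uniformly bounded and uniformly Lipschitz, and their means are at least $2\gamma$. By the Arzel\`a--Ascoli theorem, infinitely many of them are at least $\gamma$ on one and the same open interval $\Delta$. Fix $i$ such that $a_i\in\Delta$ and $2^{-i}\|h\|_\infty\le\eta$. Among those infinitely many indices $n$, choose a set $\mathcal N$ of $N_i$ elements with distinct values $m(n)$. Put
$$
g_n=h(\tau-a_i)\chi_{R_{m(n)}}\overline{\sign\psi_n},\qquad
g=\sum_{n\in\mathcal N}\epsilon_ne^{\alpha n}g_n,
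$$
where the $\epsilon_n$ are independent random signs. Then $\ell_n(g_n)\ge\gamma$, and
$$
\|g\|_{p_i,a_i}\le C\eta N_i^{1/p_i},\qquad
\|g\|_{p_j,a_j}\le C\|h\|_\infty N_i^{1/p_j}\quad(j\ne i).
$$
By \eqref{e:sep}, $\|g\|_X\le C\eta c_iN_i^{1/p_i}$. Therefore $\|Tg\|_{p_i,a_i}\le C\eta N_i^{1/p_i}$. H\"older's inequality and \eqref{e:carl} now give
$$
\gamma N_i\le\sum_{n\in\mathcal N}\ell_n(g_n)
=\mathbb E\sum_{n\in\mathcal N}\epsilon_ne^{-\alpha n}(Tg)(z_n)\le C\eta N_i .
$$
Neither $\gamma$ nor $C$ depends on $\eta$. This contradiction proves Theorem~\ref{t:counter}.

\section{Proof of Theorem \ref{t:mixed}}\label{s:mixed}

If $(p,q)$ is not exceptional, then $M$ is bounded on $L_p(\ell^q)$ or on its order dual. This follows from the Fefferman--Stein inequality \cite{FS} when $1<p<\infty$, and is trivial when $p=q\in\{1,\infty\}$. So Theorem~\ref{t:main} applies when neither pair is exceptional.

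Next, let $q_0=q_1=q$ and $0\ne f=(f_j)\in(Z_0+Z_1)_A$. Let $H\in H_1$ be outer with $|H(t)|=\|f(t)\|_{\ell^q}$. Choose measurable $e(t)=(e_j(t))$ with $\|e(t)\|_{\ell^{q'}}\le2$ and $\sum_jf_je_j=H$. If $T_H$ is the operator of Theorem~\ref{t:univ} for $H$ and the weight $1$, then $g\mapsto(f/H)\,T_H(\sum_jg_je_j)$ is the required partial retraction.

The negative statements rest on the following fact.

\begin{proposition}\label{p:diag}
Let $(p_0,q_0)$ be exceptional, and let $\lambda=(\lambda_j)$ be a sequence of positive numbers with $\log\lambda_j$ unbounded. Then some analytic $f\in Z_0+Z_1(\lambda)$ is fixed by no bounded operator $T:(Z_0,Z_1(\lambda))\to((Z_0)_A,Z_1(\lambda)_A)$.
\end{proposition}

Write $(p,q)=(p_0,q_0)$. We may pass to a subsequence of the coordinates, label them by the dyadic arcs, and assume that
$$
\sum_I\min(\lambda_I,\lambda_I^{-1})^{1/2}<\infty,\qquad
\sum_{J\ne I}\min\Bigl(\frac{\lambda_I}{\lambda_J},\frac{\lambda_J}{\lambda_I}\Bigr)^{1/2}\le|I|^2 .
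$$
Take $f=(\lambda_I^{1/2}k_I^2)_I$. The series of its coordinates converges absolutely in $Z_0+Z_1(\lambda)$.

Suppose that $Tf=f$. Let $T_{IJ}$ be the matrix entries of $T$, and put $T_I=T_{II}$. Boundedness on both spaces gives $\|T_{IJ}g\|_{L_1}\le C\min(1,\lambda_I/\lambda_J)\|g\|_{L_\infty}$. Since $k_I^2=\sum_J(\lambda_J/\lambda_I)^{1/2}T_{IJ}k_J^2$, we obtain $\|k_I^2-T_Ik_I^2\|_{L_1}\le C|I|^2$.

Hence the functional $\ell_I(g)=(T_Ig)(z_I)$ satisfies $|\ell_I(k_I^2)|\ge1/2$ for all small $I$. Its norm on $L_p$ is at most $C|I|^{-1/p}$, while $\|k_I^2\chi_{\T\setminus RI}\|_{L_p}\le C|I|^{1/p}/R$. So for a fixed large integer $R$ and all small $I$,
\begin{equation}\label{e:local}
|\ell_I(k_I^2\chi_{RI})|\ge1/4 .
\end{equation}
Averaging over changes of sign of the coordinates shows that
\begin{equation}\label{e:diag}
\|(T_Ig_I)\|_{L_p(\ell^q)}\le C\|(g_I)\|_{L_p(\ell^q)}
\end{equation}
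for all finite families $(g_I)$.

In each of the two cases below we find sets $E_I\subset RI$ with $|E_I|\ge c|I|$ for all small $I$. The sum of the $\chi_{E_I}$ over $n$ generations then has integral at least $cn$, and each generation contributes at most $R$ at almost every point. Consequently, for every $m$ there is a family $\mathcal J$ of $m$ arcs of distinct lengths such that $E=\bigcap_{I\in\mathcal J}E_I$ has positive measure.

\emph{The case $p=1$, $q>1$.} Here $\ell_I$ has a density $\psi_I$ with $|\psi_I|\le C/|I|$, and $\int_{RI}|\psi_I|\ge1/16$ by \eqref{e:local}. We may therefore take $E_I=\{s\in RI:|\psi_I(s)|\ge(32R|I|)^{-1}\}$. For $I\in\mathcal J$ let $g_I=|E|^{-1}\chi_E\,\overline{\sign\psi_I}$, so that $(T_Ig_I)(z_I)\ge c/|I|$. The function $\Phi=\max_{I\in\mathcal J}|T_Ig_I|$ has $\|\Phi\|_{L_1}\le Cm^{1/q}$ by \eqref{e:diag}. But by \eqref{e:eval},
$$
M_{1/2}\Phi\ge c\max_{I\in\mathcal J}\frac{\chi_I}{|I|}\ge\frac c2\sum_{I\in\mathcal J}\frac{\chi_I}{|I|}.
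$$
As $M_{1/2}$ is bounded on $L_1$, we get $m\le Cm^{1/q}$, which is false for large $m$.

\emph{The case $p=\infty$, $q<\infty$.} Cut $RI$ into $12R$ arcs of length $|I|/12$. By \eqref{e:local}, for one of them, $\Gamma_I$, the function $g_I=k_I^2\chi_{\Gamma_I}$ satisfies $|(T_Ig_I)(z_I)|\ge(48R)^{-1}$. Also $|T_Ig_I|\le C$. Thus $P_{z_I}\log(C/|T_Ig_I|)$ is bounded, and Chebyshev's inequality gives $|T_Ig_I|\ge c$ on at least half of $I$. Remove $3\Gamma_I$ from this set and call the rest $E_I$. Then $|E_I|\ge|I|/4$.

Fix $t_0\in E$. For $I\in\mathcal J$, all points of $\Gamma_I$ lie at distance between $|I|/12$ and $R|I|$ from $t_0$. So these arcs have overlap bounded independently of $m$, and the right-hand side of \eqref{e:diag} for the family $(g_I)_{I\in\mathcal J}$ is bounded. The left-hand side is at least $cm^{1/q}$. This contradiction completes the proof of Proposition~\ref{p:diag}.

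The weight $\lambda$ is constant on each fibre, so $\log\lambda\in\BMO$. Thus Proposition~\ref{p:diag} and Lemma~\ref{l:orbit} give the remaining part of (a).

For (b), let $(p_0,q_0)$ be exceptional and $q_0\ne q_1$. Split $\mathbb N$ into blocks of sizes $j=1,2,\dots$. Averaging over the blocks is a projection of norm one on $Z_0$ and $Z_1$ that preserves analyticity. If the value on the $j$-th block is written as $j^{-1/q_0}g_j$, the range of this projection becomes the couple $(Z_0,Z_1(\lambda))$ with $\lambda_j=j^{1/q_0-1/q_1}$. Hence the function from Proposition~\ref{p:diag} is fixed by no bounded operator $(Z_0,Z_1)\to((Z_0)_A,(Z_1)_A)$. Lemma~\ref{l:orbit} finishes the proof of Theorem~\ref{t:mixed}.

\section{Proof of Theorem \ref{t:crit}}\label{s:crit}

All operators in this section act between the couples $(X,Y)$ and $(\widehat X,\widehat Y)$, or within one of them. Multiplication by a function bounded by $1$ is a contraction on each couple. For a given integer $N\ge2$ put $a^{**}=\sup_I|a_I||k_I|^N$. By \eqref{e:std},
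\begin{equation}\label{e:peetre}
a^{**}\le C_NM_{1/N}a^* .
\end{equation}
For fixed $a\in\widehat X+\widehat Y$, there is a linear map $B$ with $Ba=a^{**}$ and $|Bb|\le2b^{**}$ for all $b$. To define it, choose measurably at each point an arc $I$ at which at least half of the supremum is attained, and put $Bb=a^{**}b_I/a_I$ (zero where $a^{**}=0$). The same construction works with $*$ in place of $**$.

Assume (a). We may take $\delta=1/N$ with an integer $N\ge2$. Let $f\in X+Y$ and $\sigma=\sigma(f)$. Since $\sigma_I\le(4\av{|f|^{1/N}}I)^N$, we have $\sigma\in\widehat X+\widehat Y$. Choose $B$ as above with $B\sigma=\sigma^{**}$. Its norm is controlled by \eqref{e:peetre}.

For $0<\varepsilon\le2^{-N}$ put $h=|f|+\varepsilon\sigma^{**}\in X+Y$, and let $H$ be outer with $|H|=h$. We have $h\ge\varepsilon\sigma_I|k_I|^N$ everywhere. Moreover, $h\ge\sigma_I\ge2^{-N}\sigma_I|k_I|^N$ on at least a quarter of $I$. Such a subset of $I$ has harmonic measure at $z_I$ at least some absolute constant $\gamma\in(0,1)$. As $G_{z_I}k_I=1$, it follows that
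$$
|H(z_I)|\ge2^{-N}\varepsilon^{1-\gamma}\sigma_I .
$$

Let $T$ be a partial retraction fixing $H$. By \eqref{e:eval}, the operator $g\mapsto\bigl(T(gH/h)(z_I)\bigr)_I$ maps $(X,Y)$ boundedly to $(\widehat X,\widehat Y)$, and it sends $h$ to $(H(z_I))_I$. Following it by a bounded multiplier, we get an operator $S_1$ with $S_1h=\varepsilon^{1-\gamma}\sigma$, whose norm is bounded independently of $f$ and $\varepsilon$. The last identity can be rewritten as
$$
(\mathrm{Id}-\varepsilon^\gamma S_1B)\,\sigma=\varepsilon^{\gamma-1}S_1|f| .
$$
Fix $\varepsilon$, independently of $f$, so small that $\varepsilon^\gamma\|S_1B\|\le1/2$. The operator on the left is then invertible on $(\widehat X,\widehat Y)$ by the Neumann series, and (b) follows.

Now assume (b), with $C_0\ge1$. Given $f\in X+Y$, put $f_0=|f|$ and $f_{n+1}=\sigma(f_n)^*$. The density theorem gives $f_{n+1}\ge f_n$ almost everywhere. By induction, $\sigma(f_n)=S_nf$ for a linear operator $S_n$ of norm at most $(2C_0)^{n+1}$. We claim that on almost every fibre
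\begin{equation}\label{e:JS}
|\{t\in I:|f|>\sigma_I(f_n)\}|\le2^{-n-2}|I| .
\end{equation}
Put $\lambda=\sigma_I(f_n)$ and $E_j=\{t\in I:f_j>\lambda\}$. Then $|E_j|\le|E_n|\le|I|/4$ for $j\le n$. Consider the maximal dyadic arcs $J\subset I$ with $|J\cap E_j|>|J|/4$. They cover $E_j$ up to a null set. They differ from $I$, so $|J\cap E_j|\le|J|/2$ by maximality. They lie in $E_{j+1}$, because $\sigma_J(f_j)>\lambda$. Hence $|E_{j+1}|\ge2|E_j|$ for $j<n$, which proves \eqref{e:JS}.

Choose $N$ with $2^{N/2}\ge4C_0$, and let $r=\sum_n2^{-nN/2}\sigma(f_n)$. This is the image of $f$ under the operator $\sum_n2^{-nN/2}S_n$, whose norm is at most $4C_0$. By \eqref{e:JS},
$$
|\{t\in I:|f|^{1/N}>2^{n/2}r_I^{1/N}\}|\le2^{-n}|I|\qquad(n\ge0).
$$
Therefore $m_I=\av{|f|^{1/N}}I^N\le C_Nr_I$. Composing with a bounded multiplier, we obtain a linear operator $S$ with $Sf=m=(m_I)$, whose norm is bounded in terms of $C_0$.

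Covering an arbitrary arc by two dyadic ones, as in Section~\ref{s:prep}, gives $M_{1/N}f\le4^Nm^*$. Applying this to $f\in X$ and to $f\in Y$, we see that $M_{1/N}$ is bounded on both lattices.

Finally, let $f$ be analytic. With the functions of Proposition~\ref{p:dec}, put
$$
Tg=\frac fU\sum_I(Sg)_I\,k_I^Nh_I .
$$
Then $Tf=f$. The sum of the moduli of the terms is at most $C(Sg)^{**}$, so $T$ is bounded on $X$ and on $Y$ by \eqref{e:peetre}, uniformly in $f$. On almost every fibre this majorant belongs to $L_{1/N}$, so the series converges in $H_{1/N}$ and $Tg$ is analytic. Theorem~\ref{t:crit} is proved.

\section{Concluding remarks}

For weighted Lebesgue spaces, $\AK$-stability, $\BMO$-regularity and linear $\AK$-stability are one property, and Theorem~\ref{t:main} extends this to all weighted averaging lattices. For general couples they are three different properties. The examples of \cite{R20} separate the first from the second, and Theorem~\ref{t:counter} separates both from the third.

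Every interpolation space of a Banach couple is the value of some interpolation functor \cite[Theorem~2.5.1]{BL}. Hence, under the conditions of Theorem~\ref{t:main}, the interpolation spaces of $(X(u)_A,Y(v)_A)$ are exactly the spaces $Z_A$, where $Z$ is an interpolation space of $(X(u),Y(v))$. Theorem~\ref{t:univ} also provides common partial retractions for any finite family $X_i(w_i)$ of weighted averaging lattices with $\log(w_i/w_1)\in\BMO$.

We have not characterized linear $\AK$-stability for all couples. Theorem~\ref{t:crit} does so when some $M_\delta$ is bounded on both lattices, and this assumption is stronger than $\BMO$-regularity. We do not know a real-variable criterion that dispenses with it.

\end{document}
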